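# Relative quantum cohomology of all complete intersections, and hypergeometric formulas for open Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hugtenburg and Tukachinsky computed the quantum cohomology of an $n$-dimensional complete intersection relative to a Lagrangian sphere when the Fano index exceeds $(n+1)/2$. They also gave a recursion for the open Gromov–Witten invariants of quadrics. We give a presentation of the ring for every complete intersection of dimension at least three and every Lagrangian real homology sphere. For spheres, their presentation remains valid unless the index is a positive divisor of $(n-1)/2$. For a null-homologous homology sphere in any Fano complete intersection, the series counting disks through boundary points is either constant or the inverse of a solution of an explicit hypergeometric equation. This gives closed formulas for odd quadrics and odd projective spaces, including Welschinger's invariants of $\mathbb{RP}^3$. The method also gives a reconstruction theorem for arbitrary closed symplectic manifolds.

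## 1. Introduction

Throughout, $(X,\omega)$ is a closed symplectic manifold of dimension $2n\ge6$, and $L\subset X$ is an oriented, relatively spin Lagrangian with $H^*(L;\mathbb R)\cong H^*(S^n;\mathbb R)$. Solomon and Tukachinsky [ST1, ST2] define the relative quantum cohomology $QH^*(X,L)$ and invariants $\overline{\mathrm{OGW}}_{\beta,k}(a_1,\dots,a_l)$ with $k$ boundary points and interior constraints $a_i$.

If $[L]\ne0$ in $H_n(X;\mathbb R)$, the algebra map $QH^*(X,L)\to QH^*(X)$ is injective, and the invariants with $k\geq1$ reduce to closed invariants. If $[L]=0$, then $\chi(L)=0$, so $n=2m+1$ is odd. The map is then onto, and its kernel is spanned by a class $y$ of degree $n+1$. In this case put
$$N_k=\sum_\beta \overline{\mathrm{OGW}}_{\beta,k}\,T^{\omega(\beta)}\qquad\text{(no interior constraints).}$$

### Notation for complete intersections

Let $X\subset\mathbb{CP}^{n+r}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_r)$, with all $d_i\ge2$ and hyperplane class $h=[\omega]$. Set
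$$d=\prod d_i,\qquad \Upsilon=\prod d_i^{d_i},\qquad \delta=\sum(d_i-1),\qquad \iota=n+1-\delta .$$
Thus $c_1=\iota h$. Put $\ell=\prod d_i!$ if $\iota=1$, and $\ell=0$ otherwise. The symbol $\prod_{i,j}$ runs over the $\delta$ pairs with $1\le i\le r$ and $1\le j<d_i$.

The Novikov ring is $\Lambda=\mathbb R[[T^{1/e}]]$, where $\omega(H_2(X,L;\mathbb Z))=\frac1e\mathbb Z$ and $\deg T=2\iota$. If $H_1(L;\mathbb Z)=0$, then $e=1$. A line has weight $q=\pm T$, with the sign given by the relative spin structure. Define
$$R(x)=\frac{x^n-\Upsilon q\,x^{\delta-1}}{d}\quad(\iota>0),\qquad\qquad R(x)=\frac{x^n}{\int_X h^{*n}}\quad(\iota\le0).$$
The last denominator is $d$ if $\iota<0$, and is the Yukawa coupling $d+O(q)$ if $\iota=0$.

Let $v_1,\dots,v_p$ be a basis of the primitive classes in $H^n(X;\mathbb R)$ with zero integral over $L$, and let $g_{jk}=\int_Xv_jv_k$. We allow $X=\mathbb{CP}^n$. In that case $p=0$, and only $xR(x)=x^{n+1}-q$ occurs below.

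### Previous results

- Hugtenburg and Tukachinsky [HT] compute $QH^*(X,L)$ for complete intersections when $L$ is a sphere and $2\iota>n+1$. This inequality makes the disk corrections to the relations vanish for degree reasons.
- Recursions for the open invariants are known for $(\mathbb{CP}^n,\mathbb{RP}^n)$ [ST2], for quadrics [HT], and for the Chiang Lagrangian [HKSSS]. Kosloff [Kos] gives one for a noncommutative refinement on even quadrics, which we do not consider.
- Blumberg and Tukachinsky [BT] prove a reconstruction theorem when $H^*(X)$ is generated by $H^2(X)$. It takes all the $N_k$ as input, unless a suitable invariant of minimal area is nonzero. They note that this covers neither the computation for quadrics nor that for the Chiang Lagrangian, and they raise the question of a general principle.

### New results

**Theorem A.** *Let $X$ be any smooth complete intersection with $n\geq3$, and put $x=[\omega]+\ell q$. All algebras below are graded commutative.*

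1. *If $[L]\ne0$, then*
$$QH^*(X,L)=\Lambda[x,v_1,\dots,v_p]\big/\big(xR(x),\ xv_j,\ v_jv_k-g_{jk}R(x)\big).$$
2. *If $[L]=0$, then $QH^*(X,L)$ is the quotient of $\Lambda[x,y,v_1,\dots,v_p]$ by the relations*
$$xy=\alpha y,\quad y^2=\kappa y,\quad xR(x)=\gamma y,\quad xv_j=yv_j=0,\quad v_jv_k=g_{jk}R(x)+\epsilon_{jk}y .$$
*The constants $\alpha,\kappa,\gamma,\epsilon_{jk}\in\Lambda$ have degrees $2,\,n+1,\,n+1,\,n-1$, and satisfy*
$$\kappa\gamma=\alpha R(\alpha),\qquad \alpha\epsilon_{jk}=-g_{jk}\gamma,\qquad \kappa\epsilon_{jk}=-g_{jk}R(\alpha).\tag{1}$$
*They all vanish if $\iota\le0$. If $\iota>0$, then $\alpha=\ell q-N_1/\iota$ and $\kappa=N_2$.*
3. *Suppose $[L]=0$ and $H_1(L;\mathbb Z)=0$. If $\iota\ne1$, or more generally if $\alpha=0$, then $\alpha=\kappa=\gamma=0$. If $2\iota$ is not a positive divisor of $n-1$, then*
$$QH^*(X,L)=\Lambda[x,y,v_1,\dots,v_p]\big/\big(xR(x),\ xv_j,\ v_jv_k-g_{jk}R(x),\ xy,\ yv_j,\ y^2\big).$$

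Parts 1 and 3 contain Theorems 1 and 2 of [HT]. The main point is that $y^2=0$ even when $\iota\geq2$ and $2\iota$ divides $n+1$, as for the cubic threefold. This follows neither from the grading nor from associativity of the small ring.

**Theorem B.** *Let $X$ be a Fano complete intersection, let $[L]=0$, and put*
$$\lambda(\sigma)=\ell q+\sum_{k\ge0}(-1)^{k+1}N_{k+1}\frac{\sigma^k}{k!}.$$

1. *Either $\lambda$ is constant, or the inverse Puiseux series $\sigma(\lambda)$ satisfies*
$$(\theta+m)^{n+1}\sigma=\iota^\iota\,\Upsilon q\;\partial_\lambda^{\,\iota}\prod_{i,j}\Big(\theta+m-\frac{\iota j}{d_i}\Big)\sigma,\qquad\theta=\lambda\partial_\lambda.\tag{2}$$
2. *At $T=1$, the series $\lambda$ has positive radius of convergence. All $N_k$ are determined by those with $k\le(n+1)\max(2,d_1,\dots,d_r)$.*
3. *These finitely many numbers, the finitely many numbers $\overline{\mathrm{OGW}}_{\beta,0}(h^j)$, and the closed invariants determine all open invariants whose interior constraints are powers of $h$. If $\lambda$ is not constant, they also determine all invariants with primitive constraints.*

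The next theorem assumes nothing about the cohomology ring of $X$ or about monotonicity.

**Theorem C.** *For every $X$ there is an integer $K$ such that each $L\subset X$ with $[L]=0$ satisfies one of the following.*

- *$N_k=0$ for all $k\ge2$.*
- *$N_k\ne0$ for some $2\le k\le K$. In this case every open invariant with at least one constraint is determined by the closed invariants, the classical ($\beta=0$) invariants, and the invariants with at most one interior constraint and at most $K$ boundary points.*

Proposition 2 gives an explicit formula for the interior constraints. In the standard examples the recursions can be solved completely. We write $[x^j]$ for the coefficient of $x^j$, and set $(-1)!!=1$.

**Theorem D.** *Let $n=2m+1\geq 3$. For the following pairs, all invariants without interior constraints vanish except possibly those listed, where $j\ge0$.*

1. *For the real sphere in the quadric $z_0^2+\dots+z_n^2=z_{n+1}^2$, with $\nu=(-1)^{m-1}$,*
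$$\overline{\mathrm{OGW}}_{1+(n-1)j,\;3+2nj}=2\nu(-\nu)^j(2nj+1)!\;[x^j]\Big(\sum_{i\ge0}\frac{((2i-1)!!)^{n+1}}{8^i\,i!\,(2ni+1)!!}\,x^i\Big)^{-2nj-2}.$$
2. *For $(\mathbb{CP}^n,\mathbb{RP}^n)$, normalized as in [ST2] by $\overline{\mathrm{OGW}}_{1,2}=2$,*
$$\overline{\mathrm{OGW}}_{1+(n-1)j,\;2+(n+1)j}=2(-1)^{(m+1)j}\,((n+1)j)!\;[x^j]\Big(\sum_{i\ge0}\frac{((2i-1)!!)^{n+1}}{((n+1)i+1)!}\,x^i\Big)^{-(n+1)j-1}.$$
*Each of these numbers is twice an odd integer, and so is nonzero.*

Part 1 gives $2,\ 96,\ 1036800$ for $n=3$ and $-2,\ 11520$ for $n=5$, in agreement with [HT, Table 1]. For $n=3$, part 2 says that the compositional inverse of
$$\sum_{i\ge0}((2i-1)!!)^4\,\frac{u^{4i+1}}{(4i+1)!}$$
is the exponential generating function of Welschinger's counts of real rational curves through real points of $\mathbb{RP}^3$. Its first coefficients are $1,\,-1,\,45,\,-14589,\,17756793$, in agreement with [ABL].

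**What remains undetermined.** When $2\iota$ is a positive divisor of $n-1$, or when $H_1(L;\mathbb Z)\neq0$, Theorem A can leave constants that depend on $L$. I do not determine which values are realized. In the first alternative of Theorem C, I make no general claim about interior constraints.

**Origin of the method.** Dubrovin [Dub] constructs one-variable Landau–Ginzburg superpotentials by inverting periods of a Frobenius manifold. Alcolado [Alc] and Almeida [Alm] show that the superpotentials of $A_n$ and Hurwitz Frobenius manifolds give solutions of the open WDVV equations. We run this idea in reverse, starting from the disk counts, with no semisimplicity assumption.

## 2. The facts we use

### Open invariants

The following properties are proved in [ST2] and recalled in [HT, §2]. The construction in [ST2] makes regularity assumptions, which hold for the pairs in Theorem D. For the construction in general, see [HH]. As in [HT], we argue only from the formal properties.

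We identify classes $\beta$ with equal area and Maslov index. We work over the real Novikov field $\mathbb K$, giving $\beta$ the weight $T^{\omega(\beta)}$. The closed potential $\Phi$ includes the sign twist from the relative spin structure.

Assume $[L]=0$. The invariants are defined using a graded splitting $\widehat H^*(X,L)=H\oplus\mathbb Ry$, where $H=H^*(X;\mathbb R)$. Let $P$ be the projection to the coefficient of $y$. By the wall-crossing formula, an interior constraint $y$ equals minus a boundary point. So it suffices to take interior constraints in $H$.

Let $t=(t_a)$ be coordinates for a homogeneous basis of $H$, and let $\overline\Omega(s,t)$ be the generating function of the invariants. Subscripts denote $t$-derivatives, and primes denote $\sigma$-derivatives. Put
$$F(\sigma,t)=\overline\Omega(-\sigma,t),\qquad W=F',\qquad w=W|_{t=0},\qquad f_b=F_b|_{t=0}.$$
Thus $w=\sum_k(-1)^{k+1}N_{k+1}\sigma^k/k!$.

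- **Degree.** $\overline{\mathrm{OGW}}_{\beta,k}(a_1,\dots,a_l)=0$ unless $\mu(\beta)/2=m(k-1)+1+\sum(|a_i|/2-1)$.
- **Unit and zero.** $F_{\mathbf 1}=\sigma$. The only other nonzero invariants with $\beta=0$ are $\overline{\mathrm{OGW}}_{0,0}(a,b)=P(a\smile b)$.
- **Divisor.** For $\beta\ne0$, inserting $a\in H^2$ multiplies an invariant by $\int_\beta a$. Since $H_1(L;\mathbb Z)$ is finite, $\int_\beta c_1=\mu(\beta)/2$.
- **Products with $y$.** In $QH^*(X,L)$, we have $ay=f_a'(0)\,y$ for $a\in H$, and $y^2=N_2\,y$.
- **Open WDVV.** With $(g^{lk})$ the inverse of the Poincaré pairing on $H$, write $G_{a*b}=\sum_{l,k}G_l\,g^{lk}\,\partial_k\partial_a\partial_b\Phi$. Then
$$W_{a*b}+W'F_{ab}=W_aW_b,\tag{3}$$
$$F_{a*b,\,c}+F_{ab}W_c=F_{a,\,b*c}+W_aF_{bc}.\tag{4}$$

We use (4) only for even classes. At $t=0$, the symbol $*$ is the small quantum product.

### Closed invariants of complete intersections

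Put $u=h+\ell q$. In $QH^*(X)$, for primitive classes $v,\tilde v$,
$$uR(u)=0,\qquad u*v=0,\qquad v*\tilde v=\Big(\int_Xv\tilde v\Big)R(u).\tag{5}$$
For $\iota>0$, see [Bea, CJ, Giv, Hu]. For $\iota\le0$, the first and third relations hold for degree reasons. The class $h*v$ is then ambient, that is, a combination of powers of $h$. It vanishes because invariants with one primitive insertion and all other insertions ambient vanish by monodromy invariance [Hu].

Let $\iota>0$, and let $D=T\,d/dT$. Let $A=\bigoplus_j\mathbb R[q]h^j$ be the ambient subring. Givental's mirror theorem [Giv] says that $e^{\ell q/z}$ times the small $J$-function is annihilated by $\mathcal P(zD)$, where
$$\mathcal P(Y)=Y^{n+1}-\Upsilon q\prod_{i,j}(Y+jz/d_i).$$
Here $q$ always stands to the left. Equivalently,
$$\mathcal P(zD+u*)\,\mathbf 1=0\quad\text{in }A[z].\tag{6}$$

## 3. Linearizing the open WDVV equations

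In this section $X$ is arbitrary and $[L]=0$. Put $\pi_b=P(c_1\smile b)$.

**Lemma 1.** *For homogeneous $b\in H$,*
$$wf_b'-f'_{c_1*b}=w'\big((|b|/2-m)f_b+\pi_b\big).$$
*In particular, if $w'\ne0$ and $\partial_w=(w')^{-1}\partial_\sigma$, then*
$$w\,\partial_wf_b-\partial_wf_{c_1*b}=(|b|/2-m)f_b+\pi_b.\tag{7}$$

*Proof.* At $t=0$, the degree, divisor and zero axioms give
$$W_{c_1}=w+m\sigma w',\qquad F_{c_1b}=m\sigma f_b'+(|b|/2-m)f_b+\pi_b .$$
Substitute these into (3) with $a=c_1$. The terms $m\sigma w'f_b'$ cancel. ∎

So $f=(f_b)$ satisfies a linear system of ordinary differential equations when $w$ is used as the independent variable.

The interior constraints linearize in the same way. Let $\mathcal E=\sum t_a\partial_a$, and let $B$ be the matrix $B^l_b=\sum_kg^{lk}\,\mathcal E\partial_k\partial_b\Phi$. Define matrices $S_j(t)$ by
$$S_0=\mathrm{Id},\qquad \mathcal ES_{j+1}=S_jB,\qquad S_{j+1}(0)=0.$$
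They depend only on closed invariants, and $S_j=O(t^j)$.

**Proposition 2.** *Suppose $w'\ne0$. There is a unique even element $\xi=\sigma+O(t)$ of $\mathbb K((\sigma))[[t]]$ with $w(\xi)=W$. As row vectors,*
$$(F_b)_b=\sum_{j\ge0}\big((-\partial_w)^jf\big)(\xi)\;S_j(t).\tag{8}$$
*The $\mathbf 1$-component of (8), whose left side is $\sigma$, determines $\xi$. Hence $w$, $f$ and $\Phi$ determine $F$ up to its constant term.*

*Proof.* Substitution of $\xi$ into an element of $\mathbb K((\sigma))$ is defined by Taylor's formula. Since $w'$ is invertible in $\mathbb K((\sigma))$, the equation $w(\xi)=W$ has a unique solution, found order by order in $t$.

Consider the even derivations
$$\partial_W=(W')^{-1}\partial_\sigma,\qquad \mathcal N=\mathcal E-(\mathcal EW)\partial_W.$$
Differentiating $w(\xi)=W$ shows that, for every $g\in\mathbb K((\sigma))$,
$$\mathcal N\big(g(\xi)\big)=0,\qquad \partial_W\big(g(\xi)\big)=(\partial_wg)(\xi).$$

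Multiply (3) on the left by $t_a/W'$ and sum over $a$. The result says that the row vector $Z=(F_b)_b$ solves
$$\mathcal NZ=-(\partial_WZ)B.$$
By the definition of the $S_j$, the right side of (8) solves the same equation. Both sides of (8) equal $f$ at $t=0$.

Suppose their difference is $O(t^j)$ with $j\ge1$. The operator $\mathcal N$ multiplies its part of degree $j$ by $j$, up to higher order terms, while $B=O(t)$. So the difference is $O(t^{j+1})$. This proves (8).

The $\mathbf 1$-component of (8) has the form $\sigma=\xi+O(t)$, so it determines $\xi$ order by order. ∎

**Proof of Theorem C.** Put $w_0=w(0)=-N_1$.

Suppose first that $w_0$ is not an eigenvalue of $c_1*$. Since $f'_{\mathbf 1}=1$, Lemma 1 at $\sigma=0$ forces $N_2=w'(0)\ne0$. So $f$ is a power series in $w-w_0$. The point $w_0$ is an ordinary point of (7), so this series is determined by $f(0)$ and $\pi$. Its component $f_{\mathbf 1}=\sigma$ determines $w(\sigma)$. Now apply Proposition 2.

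Suppose next that $w_0$ is an eigenvalue. Let $\mathcal S$ be the space of vectors of Puiseux series in $w-w_0$, over the algebraic closure of $\mathbb K$, that solve (7) for some constant vector $\pi$. The matrix $w-c_1*$ is invertible over the Puiseux field, so $\dim\mathcal S\le2\dim H$.

Only finitely many orders of vanishing occur in a finite-dimensional space of series. Choose an integer $M\ge1$ that bounds the orders of the nonzero elements of $\mathcal S$, and also the denominators of the orders of their nonzero $\mathbf 1$-components. There are finitely many sign twists and finitely many eigenvalues, so $M$ can be chosen to depend only on $X$. Put $K=M(M+1)$.

If $w$ is constant, the first alternative holds. Otherwise write $w-w_0=a\tau^k$, with $a\neq0$ and $\tau=\sigma+O(\sigma^2)$. Expanding $f$ in $\tau$ gives an element of $\mathcal S$ whose $\mathbf 1$-component has order $1/k$. Hence $k\le M$, and $N_{k+1}\ne0$ with $k+1\le K$.

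An element of $\mathcal S$ is determined by its terms of order at most $M$. For $f$, these are the terms through $\tau^{kM}$. They depend only on $N_1,\dots,N_{k+kM}$ and on $f$ modulo $\sigma^{kM+1}$. These data therefore determine $f$ as a series in $\tau$. In particular they determine $\sigma(\tau)$, and hence $w(\sigma)$ and $f(\sigma)$. Apply Proposition 2. ∎

## 4. The ring of a complete intersection

Let $X$ be a Fano complete intersection with $[L]=0$. We use the splitting in which $h^j$ is lifted to $[\omega^j]$. Then $P(a\smile b)=0$ for $a,b\in H$. Hence $\pi=0$, and the divisor axiom reads $F_h=DF$.

Recall that $\lambda=w+\ell q$ and $u=h+\ell q$. Equation (3) with $a=h$ and $t=0$ gives
$$f'_{u*b}+\lambda'\,Df_b=(D\lambda)f_b'\qquad(b\in H).\tag{9}$$
The degree axiom gives
$$\iota D\lambda=\lambda+m\sigma\lambda'.\tag{10}$$
Since $f_h'=Dw$, it follows that $xy=\alpha y$ with $\alpha=\lambda(0)/\iota=\ell q-N_1/\iota$.

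**Proposition 3.** *If $\lambda(0)=0$ and $0<2\iota\le n+1$, then $N_2=0$.*

*Proof.* On $\mathcal M=\mathbb K[[\sigma,z]]$ consider the commuting operators
$$\nabla=zD+(D\lambda),\qquad \partial=z\partial_\sigma+\lambda'.$$
Let $\mathcal M_+=T^{1/e}\Lambda[[\sigma,z]]$ be the subspace involving only positive powers of $T$. Both $\mathcal M_+$ and $\partial\mathcal M_+$ are stable under $\nabla$, $q$ and $z$.

By (9), for $b\in H$,
$$\nabla f_b'=f'_{u*b}+\partial(Df_b).$$
Moreover $Df_b\in\mathcal M_+$, because $D$ kills the terms of zero area. Extend $b\mapsto f_b$ linearly over $\mathbb R[q,z]$. The Leibniz rule gives
$$\nabla f_b'\equiv f'_{(zD+u*)b}\pmod{\partial\mathcal M_+}\qquad(b\in A[z]).$$
Since $f'_{\mathbf 1}=1$, equation (6) yields
$$\mathcal P(\nabla)1=\partial G\quad\text{for some }G\in\mathcal M_+.$$

Suppose $N_2=\lambda'(0)\ne0$. Then $\lambda'$ is a unit, so $\partial$ is bijective on $\mathcal M$, with inverse given by a geometric series in $z$. Put $\phi=\partial^{-1}1$. Its value at $\sigma=z=0$ is $1/N_2$. As $\partial$ commutes with $\mathcal P(\nabla)$, we get $\mathcal P(\nabla)\phi=G$.

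Restrict this identity to $\sigma=0$. There $\nabla=zD$, because $\lambda(0)=0$. Since $\delta<n+1$, the coefficient of $z^\delta$ gives
$$-\Upsilon q\prod_{i,j}(D+j/d_i)\,N_2^{-1}\in T^{1/e}\Lambda .$$

By the degree axiom, $N_2$ is a real multiple of $T^{c}$, where $c=(n+1)/(2\iota)\ge1$. Each factor $j/d_i-c$ is nonzero, since $j/d_i<1$. So the left side is a nonzero multiple of $T^{1-c}$. As $1-c\le0$, this is a contradiction. ∎

**Proof of Theorem A.** Here $\iota$ is arbitrary. Each $v_j$ has a unique lift to $\widehat H^n(X,L)$. The elements $1,x,\dots,x^n,v_1,\dots,v_p$, together with $y$ if $[L]=0$, form a $\Lambda$-basis of $QH^*(X,L)$, because they form a basis modulo $T^{1/e}$. The same monomials span the proposed quotient algebra. So it suffices to verify the relations.

*Part 1.* The map to $QH^*(X)$ is injective, so the relations follow from (5).

*Part 2.* The kernel of the map to $QH^*(X)$ is the ideal $\Lambda y$. By (5), it contains
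$$xy,\quad y^2,\quad xR(x),\quad xv_j,\quad yv_j,\quad v_jv_k-g_{jk}R(x).$$
This ideal lies in even degrees, so the odd elements $xv_j$ and $yv_j$ vanish. The others define $\alpha,\kappa,\gamma,\epsilon_{jk}$, with the stated degrees.

To obtain (1), multiply the relation for $xR(x)$ by $y$, and the relation for $v_jv_k$ by $x$ and by $y$. If $\iota\le0$, then $\Lambda$ has no nonzero elements of positive degree, so all the constants vanish. For $\iota>0$, the values of $\alpha$ and $\kappa$ were found above.

*Part 3.* We may assume $\iota>0$. Now $\Lambda=\mathbb R[[q]]$ with $\deg q=2\iota$, so $\alpha=0$ if $\iota\ge2$. Assume that $\alpha=0$.

If $2\iota>n+1$, then $\kappa=\gamma=0$ for degree reasons.

If $2\iota\le n+1$, then $\kappa=0$ by Proposition 3. In this case $X$ is neither a projective space nor a quadric. It is classical that these are the only odd-dimensional complete intersections with $H^n=0$. So some $g_{jk}$ is nonzero, and (1) gives $\gamma=0$.

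Finally, if $2\iota\nmid n-1$, then $\iota\neq1$, and $\epsilon_{jk}=0$ for degree reasons. ∎

When $N_2\neq0$, equation (1) shows that $N_1$ and $N_2$ determine the whole ring. For $\mathbb{RP}^n$ we have $\alpha=0$ and $\kappa=2T^{1/2}$, so $\gamma=-q/\kappa$. This recovers [HT, Theorem 3].

## 5. Proof of Theorem B

**Part 1.** Assume $\lambda'\ne0$. On $\mathbb K((\sigma))$ put
$$\partial_\lambda=(\lambda')^{-1}\partial_\sigma,\qquad \mathcal D=D-(D\lambda)\partial_\lambda.$$
Then $\mathcal D\lambda=0$ and $\mathcal Dq=q$. The commutator $[\mathcal D,\partial_\lambda]$ is a multiple of $\partial_\sigma$ that kills $\lambda$, so it is zero. Dividing (9) by $\lambda'$ gives
$$\mathcal Df_b=-\partial_\lambda f_{u*b}\qquad (b\in H).$$

Thus the map $A[\zeta]\to\mathbb K((\sigma))$ given by $b\,\zeta^j\mapsto(-\partial_\lambda)^jf_b$ intertwines $D+\zeta u*$ with $\mathcal D$. Divide (6) by $z^{n+1}$, put $\zeta=1/z$, and apply this map. Since $f_{\mathbf 1}=\sigma$, we obtain
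$$\mathcal D^{n+1}\sigma=\Upsilon q\,(-\partial_\lambda)^\iota\prod_{i,j}(\mathcal D+j/d_i)\,\sigma .$$

By (10), $\mathcal D\sigma=-(\theta+m)\sigma/\iota$. As $\mathcal D$ commutes with $\theta$, we may replace $\mathcal D$ by $-(\theta+m)/\iota$ throughout this equation. Multiplying by $(-\iota)^{n+1}$ gives (2).

**Part 2.** Each $N_k$ is a monomial in $T$, so we may set $T=1$. Put $C=\iota^\iota\Upsilon q$. The operator in (2) is
$$(\theta+m)^{n+1}-C\lambda^{-\iota}\,\theta(\theta-1)\cdots(\theta-\iota+1)\prod_{i,j}(\theta+m-\iota j/d_i).$$
We list its local exponents at $\lambda_0=\lambda(0)$.

- If $\lambda_0=0$, the point is regular singular, with exponents $0,\dots,\iota-1$ and $\iota j/d_i-m$.
- If $\lambda_0^\iota=C$, the leading coefficient $1-C\lambda^{-\iota}$ has a simple zero, with $\theta$-derivative $\iota$. Since $\sum_{i,j}j/d_i=\delta/2$, the coefficient of $\theta^n$ at $\lambda_0$ is
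$$(n+1)m+\tbinom{\iota}{2}-\delta m+\iota\delta/2=\iota(m+n/2).$$
So the point is regular singular, with exponents $0,\dots,n-1$ and $n-(m+n/2)=1/2$.
- Otherwise the point is ordinary, with exponents $0,\dots,n$.

In every case formal Puiseux solutions converge. This proves convergence of $\lambda(\sigma)$.

Suppose $\lambda$ is not constant, and write $\lambda-\lambda_0=a\tau^k$ with $a\ne0$ and $\tau=\sigma+O(\sigma^2)$. The order $1/k$ of $\sigma$ must be an exponent, so $k\le\max(2,d_1,\dots,d_r)$. All exponents are at most $n$, so a solution is determined by its terms through $\tau^{kn}$. These terms of $\sigma$ depend only on $N_1,\dots,N_{k(n+1)}$.

**Part 3.** For $j<n$, the class $u*h^j$ equals $h^{j+1}$ plus an $\mathbb R[q]$-combination of lower powers of $h$. Starting from $f_{\mathbf 1}=\sigma$, equation (9) therefore determines each $f_{h^{j+1}}$ from $\lambda$ and its value at $\sigma=0$. For $b$ of odd degree, $f_b=0$ by the degree axiom. The constant term of $F$ vanishes by the degree and zero axioms. If $\lambda$ is not constant, Proposition 2 completes the proof.

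For ambient constraints we use an induction in the style of [KM, BT], which also covers constant $\lambda$. Restrict $t$ to the ambient classes, and let $I$ be the ideal generated by the $t_a$. Let $G$ be the difference of two potentials with the same data. We have just shown that $G\in I^2$.

Suppose $G\in I^N$ with $N\ge2$. Then $G'_a$ and $G_{ha}=DG_a$ lie in $I^{N-1}$. Subtracting the two equations (4) with $b=h$ gives
$$G_{a*h,\,c}\equiv G_{a,\,h*c}\pmod{I^{N-1}}.$$
Here $*$ may be taken to be the small product, because $G_{ac}\in I^{N-2}$. Since $h$ generates $A$, it follows that $G_{ac}\equiv G_{\mathbf 1,\,a*c}=0$ modulo $I^{N-1}$. Hence $G\in I^{N+1}$. By induction, $G=0$. ∎

## 6. Proof of Theorem D

Set $T=1$. In both cases $\lambda=w$, and $w(0)=0$ by the degree axiom. By (7), any power series solution $g_b=\sum_kg_k(b)w^k$ of that system satisfies
$$(k+m-j)\,g_k(h^j)=\iota\,(k+1)\,g_{k+1}(h*h^j).\tag{11}$$

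### The quadric

Here $\iota=n$, $\Upsilon=4$ and $q=1$. From [HT] we use $N_3=2\nu$ and
$$h*h^j=h^{j+1}\ \ (j\le n-2),\qquad h*h^{n-1}=h^n+2,\qquad h*h^n=2h.$$
The degree and zero axioms give $N_2=0$ and $f(0)=0$. So $w=-\nu\tau^2$ with $\tau=\sigma+O(\sigma^2)$.

We first show that $f$ is odd in $\tau$. Its even part $g$ is a power series in $w$ that solves (7), with $g_0=0$. Suppose that $g_k$ is its first nonzero coefficient, so $k\ge1$. By (11) for $k-1$, the functional $g_k$ vanishes on the image of $h*$. Thus $g_k(h^j)=0$ for $0<j<n$, and $g_k(h^n)=-2g_k(\mathbf 1)\ne0$.

Comparing (11) for $j=0$ and $j=n$ gives
$$(k+m-n)\,g_k(h^n)=2(k+m)\,g_k(\mathbf 1).$$
This forces $2k=1$, which is impossible. So $g=0$.

Hence $\sigma=\sum_{a\text{ odd}}c_a\tau^a$, with $c_1=1$ and $c_a=0$ for $a<0$. Equation (2) reads
$$(\theta+m)^{n+1}\sigma=4n^n\,\partial_w^n(\theta-\tfrac12)\sigma.$$
For every odd integer $a$, it gives
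$$(a+n-1)^{n+1}c_a=-4\nu\,n^n(a+2n-1)\,(a+2)(a+4)\cdots(a+2n)\,c_{a+2n}.$$
Negative values of $a$ give $c_3=c_5=\dots=c_{2n-1}=0$. Solving the recurrence,
$$\sigma=\sum_{i\ge0}(-\nu)^i\frac{((2i-1)!!)^{n+1}}{8^i\,i!\,(2ni+1)!!}\,\tau^{2ni+1}.$$

In particular $w$ is even in $\sigma$, so $\sum_kN_{k+1}\sigma^k/k!=\nu\tau^2$. Lagrange inversion gives
$$[\sigma^k]\tau^2=\tfrac2k\,[\tau^{k-2}](\sigma/\tau)^{-k}.$$
This is the stated formula. The class $\beta$ is fixed by the degree axiom.

### Projective space

Here $\iota=n+1$, $\Upsilon=1$, $q=(-1)^{m+1}$ and $N_2=2$ [ST2]. So $f$ is a power series in $w$.

All Maslov indices are multiples of $n+1$. The degree and zero axioms therefore give $f_{h^j}(0)=0$ for $j\ne n$. By (11) and induction on $k$, the coefficient of $w^k$ in $f_{h^j}$ vanishes unless $k\equiv j+1\pmod{n+1}$.

Hence $\sigma=\sum c_aw^a$, summed over $a\equiv1\pmod{n+1}$, with $c_1=1/2$. Equation (2) gives
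$$(a+m)^{n+1}c_a=(n+1)^{n+1}q\,(a+1)\cdots(a+n+1)\,c_{a+n+1}.$$
With $M=n+1$ and $U=w/2$, the solution is
$$\sigma=\sum_{i\ge0}q^i\,((2i-1)!!)^{M}\,\frac{U^{Mi+1}}{(Mi+1)!}.\tag{12}$$
In particular $w$ is odd in $\sigma$, so $\sum_kN_{k+1}\sigma^k/k!=2U$. Lagrange inversion gives the stated formula.

It remains to prove the parity statement. The series $x+\sum_{k\geq2}a_kx^k/k!$ with $a_k\in\mathbb Z$ form a group under composition. The group operations are integer polynomials in the $a_k$, so they commute with reduction of the $a_k$ modulo $2$. The series (12) is congruent to
$$E(x)=\sum_{i\geq0}\frac{x^{Mi+1}}{(Mi+1)!}.$$
It suffices to show that $E\circ E\equiv x$, for then $U(\sigma)\equiv E(\sigma)$.

The coefficient of $x^{Mj+1}/(Mj+1)!$ in $E\circ E$ counts the partitions of a set of size $Mj+1$ into blocks of sizes congruent to $1$ modulo $M$. Divide the set into $Mj/2$ pairs and one extra point. Modulo $2$, we need only count the partitions fixed by the $2$-group generated by the transpositions of the pairs.

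In a fixed partition, each pair either lies in one block or consists of two singletons. All blocks have odd size, so only the block of the extra point can fail to be a singleton. The fixed partitions therefore correspond to the sets of pairs whose cardinality is divisible by $M/2$. For $j\ge1$, complementation is a free involution on these sets, so their number is even. ∎
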